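\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{tr}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{pr}{Proposition}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\hc}{\operatorname{hc}}

\begin{document}

\title[Grothendieck rings and invariants of supergroups]{Grothendieck rings and adjoint invariants of algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grishkov, Marko and Zubkov \cite{gmz} identified the polynomial invariants of the adjoint action of $GL(m|n)$ in odd characteristic with supersymmetric polynomials. In characteristic zero, Sergeev and Veselov \cite{sv} showed that conditions of the same kind describe the Grothendieck ring of a basic classical Lie superalgebra.

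We prove that the Grothendieck ring of every smooth connected affine supergroup, in every characteristic other than two, is the intersection of the Grothendieck rings of its subgroups of rank one. This gives explicit descriptions for the classical and exceptional supergroups, and a Chevalley restriction theorem whenever a maximal torus is its own centralizer. For basic classical Lie superalgebras in odd characteristic we also determine the center of the enveloping algebra.
\end{abstract}
\maketitle

\section*{Introduction and notation}

We work over an algebraically closed field $K$ of characteristic $p\neq 2$, and we allow $p=0$. Let $G$ be an affine algebraic supergroup with Lie superalgebra $\g=\g_{\bar 0}\oplus\g_{\bar 1}$ and distribution superalgebra $\Dist(G)$. Its largest even subgroup $G_{ev}$ is always assumed smooth and connected. It need not be reductive.

Fix a maximal torus $T$ of $G_{ev}$, with character group $X$, Lie algebra $\ft$ and Weyl group $W$. A character and its differential are denoted by the same letter. Let $H$ be the centralizer of $T$ in $G$, and let $\Phi\subset X$ be the set of roots, that is, of nonzero weights of $\g$. For $\alpha\in\Phi$ put $\Phi_\alpha=\Phi\cap\mathbb Q\alpha$, let $T_\alpha$ be the largest subtorus of $\ker\alpha$, and let $G_\alpha$ be the centralizer of $T_\alpha$ in $G$. The set of roots of $G_\alpha$ is $\Phi_\alpha$. We call the $G_\alpha$ the subgroups of rank one.

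Denote by $\KK(G)$ the Grothendieck ring of finite-dimensional $G$-supermodules with even morphisms, by $\Pi$ the parity shift, and by $\varepsilon$ the class of $\Pi K$. Put $\KK_+(G)=\KK(G)/(\varepsilon-1)$. For a commutative ring $S$ put $\KK(G)_S=\KK(G)\otimes S$. Our main result reduces the description of these rings to rank one.

\begin{tr}\label{main}
For every $G$ and $S$, restriction embeds $\KK(G)_S$ in $\KK(H)_S$, and
\[\KK(G)_S=\bigcap_{\alpha\in\Phi}\KK(G_\alpha)_S\]
inside $\KK(H)_S$. The same holds for $\KK_+$.
\end{tr}

In characteristic zero, Grothendieck rings have been computed one family at a time. Sergeev and Veselov \cite{sv} treated the basic classical Lie superalgebras, using Kac's description of their highest weights, and Gorelik \cite{g2} gave a second proof. The periplectic case is due to Im, Reif and Serganova \cite{irs}, and the queer case to Reif \cite{r}. Gorelik, Serganova and Sherman \cite{gss} studied restriction to a Cartan subalgebra and proved its injectivity. In positive characteristic the closest results known to us are those of \cite{lz} and \cite{gmz} on $GL(m|n)$. The proof of Theorem \ref{main} needs no classification of supergroups or of their highest weights. For orthosymplectic supergroups with $p>0$, the latter classification already involves the Mullineux map \cite{sw}.

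Suppose now that $H=T$. Then $\KK(H)_S=S[\varepsilon][X]$, where $\varepsilon^2=1$, and we write $e^\lambda$ for the element corresponding to $\lambda\in X$. We say that a root $\alpha$ is of
\begin{itemize}
\item \emph{solvable type} if $\g_\beta$ is purely odd for all $\beta\in\Phi_\alpha$, or if $\Phi_\alpha$ lies on a half-line;
\item \emph{reflection type} if $(G_\alpha)_{ev}$ is reductive with roots $\pm\beta$, and the odd part of $\operatorname{Lie}(G_\alpha)$ is either zero or two-dimensional with weights $\pm\beta/2$.
\end{itemize}
Let $r_\beta(\lambda)$ be the rank of the pairing $\g_\beta\times\g_{-\beta}\to K$ given by $(x,y)\mapsto\lambda([x,y])$, and put
\[d_\alpha(\lambda)=e^\lambda\prod_{\beta\in\Phi\cap\mathbb Q_{>0}\alpha}(1+\varepsilon e^{-\beta})^{r_\beta(\lambda)}.\]

\begin{tr}\label{explicit}
Assume that $H=T$ and that every root is of solvable or reflection type. Then $\KK(G)_S$ consists of those $f\in S[\varepsilon][X]^W$ which, for every $\alpha$ of solvable type, are $S[\varepsilon]$-linear combinations of the elements $d_\alpha(\lambda)$, $\lambda\in X$.
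\end{tr}

By a \emph{basic classical} supergroup we mean $GL(m|n)$, $SL(m|n)$ with $m\neq n$ in $K$, the identity component $SOSp(m|2n)$ of the orthosymplectic supergroup, $D(2,1;a)$ with $a\neq 0,-1$, or, if $p\neq 3$, $G(3)$ or $F(4)$. The exceptional ones are taken with $G_{ev}$ simply connected. Their root systems show that Theorem \ref{explicit} applies to all of them. It also applies to $PGL(n|n)$ for $n\geq 2$, to the periplectic supergroup $P(n)$, and to the automorphism supergroup of a Grassmann algebra.

For a basic classical supergroup, the roots of solvable type are the isotropic roots. If $h_\alpha$ spans $[\g_\alpha,\g_{-\alpha}]$, the condition at such a root says that the part of $f$ supported on $\{\lambda\mid\lambda(h_\alpha)\neq 0\text{ in }K\}$ is divisible by $1+\varepsilon e^\alpha$. For $p=0$ and $\varepsilon=-1$ this is the condition found in \cite{sv}.

Next, let $R(G)\subset K[G]$ be the algebra of invariants of the conjugation action, and let $\phi:K[G]\to K[T]=K[X]$ be restriction. The supertrace of a supermodule $V$ lies in $R(G)$, and $\phi$ maps it to the supercharacter $\chi_{sup}(V)=\sum_\lambda\operatorname{sdim}(V_\lambda)e^\lambda$. For a basic classical supergroup define a derivation of $K[X]$ by $\partial_\alpha e^\lambda=\lambda(h_\alpha)e^\lambda$.

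\begin{tr}\label{chev}
Assume that $H=T$. Then the supertraces of the simple $G$-supermodules, taken up to parity, form a basis of $R(G)$, and $\phi$ is an isomorphism of $R(G)$ onto $\bigcap_\alpha\phi(R(G_\alpha))$. If $G$ is basic classical, then
\[R(G)\simeq\{f\in K[X]^W\mid \partial_\alpha f\in(1-e^\alpha)\text{ for all isotropic }\alpha\}.\]
\end{tr}

Combining this with the main theorem of \cite{gmz}, we obtain generators for a new family.

\begin{corr}
Let $p>2$, $mn>0$ and $G=SOSp(2m+1|2n)$. Let $C$ be the generic matrix of $G$, with even blocks $C_{00}$ and $C_{11}$. Then $R(G)$ is generated by the coefficients of the series $Ber(1+tC)$ and the $p$-th powers of the coefficients of the characteristic polynomials of $C_{00}$ and $C_{11}$.
\end{corr}
\begin{proof}
These elements are invariant even under $GL(2m+1|2n)$; see \cite{gmz}. Put $u_i=x_i+x_i^{-1}$ and $v_j=y_j+y_j^{-1}$, where $x_i,y_j$ are the usual coordinates on $T$. By Theorem \ref{chev}, $\phi(R(G))$ consists of the polynomials $f$, symmetric in the $u_i$ and in the $v_j$, such that $\frac{d}{ds}(f|_{u_1=v_1=s})=0$.

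By \cite[Theorem 1]{gmz} and \cite[Proposition 5.1]{lz}, this algebra is generated by the coefficients of $c(s)=\prod(1+su_i)/\prod(1+sv_j)$, the $p$-th powers of the elementary symmetric functions in the $u_i$ and in the $v_j$, and the products $\prod u_i^k\prod v_j^{p-k}$ for $0<k<p$. The last are the leading coefficients of the polynomials $c(s)^k\prod(1+s^pv_j^p)$, so they can be omitted. The remaining generators lie in the image of the stated subalgebra, because
\[\phi(Ber(1+tC))=(1+t)(1+t^2)^{m-n}c\bigl(t/(1+t^2)\bigr)\]
and the two characteristic polynomials give all symmetric functions in the $u_i$ and in the $v_j$.
\end{proof}

Finally, let $p>2$ and let $G$ be basic classical. Denote by $Z$ the supercenter of the enveloping algebra $U=U(\g)$, and by $Z_p\subset Z$ the subalgebra generated by the elements $x^p-x^{[p]}$, $x\in\g_{\bar 0}$. Note that $U^G=Z^{G_{ev}}$. Choose positive roots, and let $\rho$ be half the sum of the even ones minus half the sum of the odd ones. The Harish-Chandra homomorphism $\hc:U^G\to K[\ft^*]$ is defined by the rule that $z$ acts by $\hc(z)(\lambda)$ on highest weight vectors of weight $\lambda-\rho$.

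\begin{tr}\label{center}
The map $\hc$ is an isomorphism of $U^G$ onto
\[I=\{f\in K[\ft^*]^W\mid f(\lambda)=f(\lambda-\alpha)\text{ if $\alpha$ is isotropic and }\lambda(h_\alpha)=0\}.\]
Multiplication is an isomorphism $Z_p\otimes_{Z_p^G}U^G\to Z$.
\end{tr}

The first assertion is the modular counterpart of the theorem of Kac, Sergeev and Gorelik \cite{k,s,g1}. The second extends Veldkamp's theorem \cite{v} to superalgebras. Shu, Zheng and Ren proved that $Z_pU^G$ and $Z$ have the same field of fractions \cite[Theorem 2.1]{szr}. They expected the two algebras to coincide only for $\mathfrak{osp}(1|2n)$ \cite[Remark 2.2]{szr}. Theorem \ref{center} shows that they always coincide.

\section{Weight supermodules}

This section sets up standard highest weight theory in the generality we need. By \cite[Theorem 4.5]{m}, the superalgebra $K[G]$ is the tensor product of $K[G_{ev}]$ and an exterior algebra. Hence its completion at any $K$-point is a power series superalgebra, and $K[G]$ embeds in this completion. In particular, subsupermodules and morphisms of $G$-supermodules are the same for $G$ and for $\Dist(G)$.

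Let $\gamma$ be a cocharacter of $T$. We call $\langle\lambda,\gamma\rangle$ the \emph{$\gamma$-degree} of $\lambda\in X$, and we call $\gamma$ \emph{regular} if no root has degree zero. Let $Q_\gamma$ be the monoid generated by the roots of negative degree. For every $i$ it has only finitely many elements of degree at least $i$.

Conjugation by $\gamma$ grades $K[G]$. It defines the closed subgroup $G_\gamma$ of fixed points and the closed subgroup $N_\gamma$ of points contracted to the identity. Their Lie superalgebras are the parts of $\g$ of zero and of positive degree. By \cite[Proposition 2.1.8]{cgp}, their even subgroups are smooth and connected, and the multiplication $N_{-\gamma}\times G_\gamma\times N_\gamma\to G$ is an open immersion on even subgroups. This multiplication is bijective on tangent superspaces at the identity, hence on completed local rings. Therefore
\begin{equation}\label{pbw}
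\Dist(G)=\Dist(N_{-\gamma})\otimes\Dist(G_\gamma)\otimes\Dist(N_\gamma).
\end{equation}
The weights of $\Dist(N_{-\gamma})$ lie in $Q_\gamma$. Its homogeneous components are finite-dimensional, and its component of degree zero is $K$. If $\gamma$ is regular, then $G_\gamma=H$. If the roots of degree zero are exactly those in $\Phi_\alpha$, then $G_\gamma=G_\alpha$.

A \emph{weight supermodule} is a $\Dist(G)$-supermodule $M=\bigoplus_{\lambda\in X}M_\lambda$, graded compatibly with the weights of $\Dist(G)$, such that each $M_\lambda$ is a finite-dimensional $H$-supermodule on which $T$ acts by $\lambda$. Here and below, the action of a subgroup is required to induce the given action of its distributions. Subobjects and morphisms respect the $X$-grading. We call $M$ \emph{$\gamma$-bounded} if its component of each $\gamma$-degree is a finite-dimensional $G_\gamma$-supermodule, and these components vanish in large degrees. The nonzero component of largest degree is the \emph{top} of $M$.

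\begin{lm}\label{top}
Taking the top is a bijection from isomorphism classes of simple $\gamma$-bounded weight supermodules to those of simple $G_\gamma$-supermodules. If $L_\gamma(E)$ corresponds to $E$, then each of its weights is the sum of a weight of $E$ and an element of $Q_\gamma$.
\end{lm}
\begin{proof}
A simple $G_\gamma$-supermodule $E$ lies in one degree, since $\gamma$ is central in $G_\gamma$. Let $N_\gamma$ act trivially on $E$. By \eqref{pbw},
\[\Delta(E)=\Dist(G)\otimes_{\Dist(G_\gamma N_\gamma)}E=\Dist(N_{-\gamma})\otimes E.\]
This is a $\gamma$-bounded weight supermodule, with $G_\gamma$ acting on the first factor by conjugation. It is generated by its top $E$, and every proper subobject lies in lower degrees. So it has a unique simple quotient $L_\gamma(E)$, whose top is $E$.

Conversely, let $L$ be simple and $\gamma$-bounded, and let $E$ be a simple $G_\gamma$-subsupermodule of its top. Distributions of positive degree kill $E$, so $L$ is a quotient of $\Delta(E)$.
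\end{proof}

\begin{lm}\label{integr}
Every finite-dimensional weight supermodule $M$ is a $G$-supermodule.
\end{lm}
\begin{proof}
A finite-dimensional $\Dist(G)$-supermodule comes from $G$ as soon as its restriction to $\Dist(G_{ev})$ comes from $G_{ev}$ \cite[Section 5]{ms}. So we may assume that $G=G_{ev}$.

The action is given by a matrix $\tau$ with entries in $\Dist(G)^*$, the completed local ring at the identity, and $\tau(gg')=\tau(g)\tau(g')$ formally. Take $\gamma$ regular. The algebra $K[N_{\pm\gamma}]$ is the graded dual of $\Dist(N_{\pm\gamma})$, and only finitely many components of the latter act nontrivially on $M$. Thus $\tau$ is regular on $N_{\pm\gamma}$. It is regular on $H$ by assumption, hence on the open set $N_{-\gamma}HN_\gamma$.

The identity $\tau(g)=\tau(gg')\tau(g')^{-1}$ is therefore an identity of rational maps. Taking $g'$ generic shows that $\tau$ is regular at every point, and so it is a representation of $G$.
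\end{proof}

\section{Proof of Theorem \ref{main}}

We expand an element of $\KK(H)_S$ as an infinite combination of simple highest weight supermodules, and then vary the choice of positive roots. Passing from one choice to another across a single line of roots is the method of odd reflections; see \cite{ps}. The point here is that the rank one conditions make the expansion independent of the choice, and that this forces it to be finite.

Since $T$ is central in $H$, the module $\KK(H)_S$ is graded by $X$. A weight supermodule $M$ has a class $[M]=\sum_\lambda[M_\lambda]$ in the product of the graded components. Let $\gamma$ be regular. A \emph{$\gamma$-expansion} of $f\in\KK(H)_S$ is a family of elements $a_L\in S$, indexed by the isomorphism classes of all simple weight supermodules, such that
\begin{enumerate}
\item[(a)] if $a_L\neq 0$, then $L$ is $\gamma$-bounded;
\item[(b)] for each $i$, only finitely many $L$ with $a_L\neq 0$ have a weight of $\gamma$-degree at least $i$;
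\item[(c)] $f=\sum a_L[L]$.
\end{enumerate}

\begin{lm}\label{unique}
An element $f$ has at most one $\gamma$-expansion. Restriction $\KK(G)_S\to\KK(H)_S$ is injective.
\end{lm}
\begin{proof}
Suppose that $0$ has a nonzero $\gamma$-expansion. By (b), there is a largest degree occurring in some $L$ with $a_L\neq 0$. In that degree, (c) is a nontrivial finite relation between tops. By Lemma \ref{top} these are pairwise nonisomorphic simple $H$-supermodules, a contradiction.

Nonisomorphic simple $G$-supermodules are nonisomorphic simple $\gamma$-bounded weight supermodules. So an element of the kernel of restriction is a $\gamma$-expansion of $0$.
\end{proof}

Lemmas \ref{top} and \ref{unique} apply equally to each of the supergroups $G_\delta$. We say that a regular $\gamma$ \emph{refines} a cocharacter $\delta$ if every root of negative $\delta$-degree has negative $\gamma$-degree. In this case $Q_\delta\subset Q_\gamma$.

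\begin{lm}\label{wall}
Let $\delta$ be any cocharacter and let $f\in\KK(G_\delta)_S$. There is a single family $(a_L)$ which is a $\gamma$-expansion of $f$ for every regular $\gamma$ refining $\delta$.
\end{lm}
\begin{proof}
Every $\delta$-homogeneous component of $f$ lies in $\KK(G_\delta)_S$. Write the component of largest degree as $\sum a_E[E]$, with $E$ running over simple $G_\delta$-supermodules, and subtract $\sum a_E[L_\delta(E)]$ from $f$. The remainder may be an infinite sum. However, its components again lie in $\KK(G_\delta)_S$, and its largest degree is smaller. Iterating, we obtain
\[f=\sum a_E[L_\delta(E)],\]
where each weight occurs in only finitely many terms. This construction does not involve $\gamma$.

Let $\gamma$ refine $\delta$, let $F\subset X$ be the finite support of $f$, and put $\Gamma=F+Q_\gamma$. We claim that all subtracted terms and all remainders are supported in $\Gamma$.

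Assume this for some remainder, and let $\sum a_E[E]$ be its component of largest $\delta$-degree. Apply Lemma \ref{top} to $G_\delta$ and $\gamma$. Each $E$ is determined by its top, which is a simple $H$-supermodule of some weight $\lambda(E)$, and the weights of $E$ lie in $\lambda(E)+Q_\gamma$. Suppose that $\lambda(E)\notin\Gamma$ for some $E$ with $a_E\neq 0$, and choose such an $E$ with $\langle\lambda(E),\gamma\rangle$ maximal. If $a_{E'}\neq 0$ and $\lambda(E)$ is a weight of $E'$, then $\lambda(E')\notin\Gamma$, so $\lambda(E')=\lambda(E)$ by maximality. The component of the remainder of weight $\lambda(E)$ is therefore a nontrivial combination of distinct simple $H$-supermodules. This contradicts $\lambda(E)\notin\Gamma$.

Hence the weights of each $E$ lie in $\Gamma$. So do those of $L_\delta(E)$, since $Q_\delta\subset Q_\gamma$. The claim follows by induction.

For each $i$, the set $\Gamma$ has only finitely many elements of $\gamma$-degree at least $i$. As weight spaces are finite-dimensional $H$-supermodules, this gives (a). As each weight occurs in only finitely many terms, it also gives (b).
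\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Injectivity is part of Lemma \ref{unique}, and $\KK(G)_S$ is clearly contained in the intersection. If $\Phi$ is empty, then $G=H$. Otherwise let $f$ lie in every $\KK(G_\alpha)_S$.

The hyperplanes $\alpha^\perp$ divide the real span of the cocharacters into chambers. Let $\gamma$ and $\gamma'$ be cocharacters in two chambers with a common wall in $\alpha^\perp$. Choose a cocharacter $\delta$ on this wall and on no other hyperplane. Then $G_\delta=G_\alpha$, and both $\gamma$ and $\gamma'$ refine $\delta$. By Lemmas \ref{wall} and \ref{unique}, the $\gamma$-expansion and the $\gamma'$-expansion of $f$ exist and coincide.

Any two chambers are joined by a chain of adjacent ones. Hence the $\gamma$-expansion $(a_L)$ of $f$ is also its $(-\gamma)$-expansion. By (a) for $\gamma$ and $-\gamma$, every $L$ with $a_L\neq 0$ is finite-dimensional. By (b) for $\gamma$ and $-\gamma$, with $i=0$, there are only finitely many such $L$. They are $G$-supermodules by Lemma \ref{integr}, so $f\in\KK(G)_S$.

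The group $\KK_+$ is free on the simple supermodules taken up to parity, and the bijection of Lemma \ref{top} commutes with $\Pi$. So the same proof applies to $\KK_+$, with expansions indexed by classes up to parity.
\qed

\section{Proofs of Theorems \ref{explicit} and \ref{chev}}

Throughout this section $H=T$. For $p=0$ and two odd roots of multiplicity one, the next lemma is \cite[Proposition 4.3]{sv}.

\begin{lm}\label{solv}
If $\alpha$ is of solvable type, then the classes of the simple $G_\alpha$-supermodules are $d_\alpha(\lambda)$ and $\varepsilon d_\alpha(\lambda)$, for $\lambda\in X$.
\end{lm}
\begin{proof}
We may assume that $G=G_\alpha$. If $\Phi$ lies on a half-line, choose $\gamma$ positive on $\Phi$. Then $L_\gamma(E)=E$ for every simple $T$-supermodule $E$, and all $r_\beta(\lambda)$ are zero.

Otherwise $\g_{\bar 0}=\ft$. Let $x\in\g_\beta$, $y\in\g_{-\beta}$ and $h=[x,y]$. Since $[x,x]=0$, the Jacobi identity gives $[h,x]=0$, so $\beta(h)=0$. A root vector of weight other than $\pm\beta$ has zero bracket with $x$ and with $y$, hence with $h$. Thus $[\g_{\bar 1},\g_{\bar 1}]$ is central.

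Choose $\gamma$ positive on $\alpha$, and let $L$ be the simple $\gamma$-bounded supermodule with even top of weight $\lambda$. It is finite-dimensional, hence a $G$-supermodule. The space $\g_{\bar 1}$ acts on it through the Clifford algebra of the form $\lambda([\ ,\ ])$. The radical of this form generates a nilpotent $T$-stable ideal, so it kills $L$. The quotient of $\g_{\bar 1}$ by the radical is the sum of its parts of positive and of negative degree, which are isotropic and dual to each other. Hence $L$ is the exterior algebra of the negative part, applied to the top. Its class is $d_\alpha(\lambda)$.
\end{proof}

\begin{lm}\label{refl}
If $\alpha$ is of reflection type, then $\KK(G_\alpha)_S$ is the ring of invariants of the reflection $s_\beta$ in $S[\varepsilon][X]$.
\end{lm}
\begin{proof}
Restriction to $(G_\alpha)_{ev}$ shows that all classes are invariant. For the converse it suffices to find, for each $\lambda$ with $\langle\lambda,\beta^\vee\rangle\geq 0$, a supermodule whose class is $e^\lambda$ plus terms of smaller $\beta^\vee$-degree. Indeed, the largest degree of a nonzero invariant is nonnegative, and subtracting multiples of these classes lowers it.

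If $G_\alpha$ is purely even, such modules exist by the classical theory. Otherwise the derived group of $(G_\alpha)_{ev}$ is $SL_2$, acting on the odd part as on $K^2$. Its element $-1$ acts nontrivially there, so $(G_\alpha)_{ev}=T_\alpha\times SL_2$. The odd bracket is an equivariant map defined on the simple module $S^2(K^2)$. It is therefore zero or an isomorphism onto $\mathfrak{sl}_2$.

A supergroup is determined by its Harish-Chandra pair \cite{ms}. So $G_\alpha=T_\alpha\times G'$, where $G'$ is $SL_2\ltimes K^{0|2}$ or $SOSp(1|2)$. Take tensor powers of the standard representation of $SL_2$ or of $SOSp(1|2)$, respectively, twist them by characters of $T_\alpha$, and adjust the parity. These are the required supermodules.
\end{proof}

\noindent{\it Proof of Theorem \ref{explicit}.}
Restriction to $G_{ev}$ shows that elements of $\KK(G)_S$ are $W$-invariant, and the reflections in Lemma \ref{refl} belong to $W$. Now combine Theorem \ref{main} with Lemmas \ref{solv} and \ref{refl}.
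\qed

\medskip

For $GL(m|n)$, the following two lemmas correspond to Theorems 5.2 and 5.3 of \cite{lz}.

\begin{lm}\label{inj}
The map $\phi$ is injective on $R(G)$.
\end{lm}
\begin{proof}
Choose $t\in T(K)$ with $\alpha(t)\neq 1$ for all roots $\alpha$. The conjugation map $G\times T\to G$ has surjective differential at $(1,t)$, because $H=T$. It therefore induces an injection of completed local rings. An invariant $f$ with $\phi(f)=0$ pulls back to zero on $G\times T$. So $f$ vanishes in the completion at $t$, and $f=0$.
\end{proof}

\begin{lm}\label{span}
The space $\phi(R(G))$ is spanned by supercharacters.
\end{lm}
\begin{proof}
Odd functions vanish on $T$, so let $f\in R(G)$ be even. Choose a finite-dimensional subsupercoalgebra of $K[G]$ containing $f$, and let $B$ be its dual superalgebra. Every $B$-supermodule is a $G$-supermodule. Invariance says that $f(ab)=(-1)^{|a||b|}f(ba)$ for $a,b\in B$. Let $\xi_\lambda\in B$ be the functional which takes the coefficient of $e^\lambda$ after restriction to $T$. The $\xi_\lambda$ are orthogonal even idempotents acting as the weight projections, and $\phi(f)=\sum f(\xi_\lambda)e^\lambda$.

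Let $\xi,\xi'$ be primitive even idempotents with $B\xi\simeq\Pi^iB\xi'$. Then $\xi=ab$ and $\xi'=ba$ for some $a,b$ of parity $i$, so $f(\xi)=(-1)^if(\xi')$. Hence there is a function $c$ on simple $B$-supermodules such that $c(\Pi L)=-c(L)$, and $f(\xi)=c(L)$ whenever $B\xi$ is the projective cover of $L$. This cover occurs $\dim(L_\lambda)_{\bar 0}$ times in $B\xi_\lambda$. Summing over isomorphism classes, we get
\[f(\xi_\lambda)=\sum_Lc(L)\dim(L_\lambda)_{\bar 0}=\tfrac12\sum_Lc(L)\operatorname{sdim}L_\lambda.\]
Thus $\phi(f)=\frac12\sum_Lc(L)\chi_{sup}(L)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{chev}.}
By Lemma \ref{top}, the supercharacters of the simple supermodules, taken up to parity, have leading terms $\pm e^\lambda$ with distinct $\lambda$. They are therefore linearly independent, and Lemmas \ref{inj} and \ref{span} give the basis.

These lemmas also identify $R(G)$ with the $(-1)$-eigenspace of $\varepsilon$ on $\KK(G)_K$, and likewise for each $G_\alpha$. So the intersection formula follows from Theorem \ref{main} with $S=K$.

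If $G$ is basic classical and $\alpha$ is isotropic, then $\partial_\alpha$ acts by the scalar $\lambda(h_\alpha)$ on the span of each coset $\lambda+\ZZ\alpha$. Hence, for $\varepsilon=-1$, the condition of Theorem \ref{explicit} is equivalent to $\partial_\alpha f\in(1-e^\alpha)$.
\qed

\section{Proof of Theorem \ref{center}}

In this section $p>2$ and $G$ is basic classical. We construct central elements over a dense open subset of $\operatorname{Spec}Z_p$, and use the subgroups of rank one to show that they have no poles.

We first recall some features of the root systems. Each root space is spanned by one vector $x_\alpha$. From now on $\alpha$ denotes an indivisible root. There are three cases: $\Phi_\alpha=\{\pm\alpha\}$ with $\alpha$ even; $\Phi_\alpha=\{\pm\alpha\}$ with $\alpha$ isotropic; and $\Phi_\alpha=\{\pm\alpha,\pm2\alpha\}$, with $x_{\pm\alpha}$ generating $\mathfrak{osp}(1|2)$. In these cases put, respectively,
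\[\omega_\alpha=x_\alpha^{p-1},\qquad\omega_\alpha=x_\alpha,\qquad\omega_\alpha=x_\alpha^{2p-1}.\]
The elements $h_\alpha=[x_\alpha,x_{-\alpha}]$ are nonzero, and those belonging to different sets $\Phi_\alpha$ are not proportional. If $\alpha$ is not isotropic, then $h_\alpha$ is proportional to the coroot of an even root in $\Phi_\alpha$.

The variety $Y=\operatorname{Spec}Z_p$ is the Frobenius twist of $\g_{\bar 0}^*$. The algebra $U$ is free of finite rank over $Z_p$, and we view it as a $G_{ev}$-equivariant bundle of superalgebras on $Y$. Up to a covering of degree at most two, $G_{ev}$ satisfies the standard hypotheses: its derived group is simply connected, $p$ is good, and $\g_{\bar 0}\simeq\g_{\bar 0}^*$. Let $\fa\subset Y$ be the twist of $\ft^*$. We use the following facts about the adjoint quotient \cite[7.12--7.14]{j}.
\begin{enumerate}
\item[(i)] Restriction identifies $Z_p^G$ with $K[\fa]^W$, and $Z_p$ is free over $Z_p^G$. The group $W$ acts freely on the regular elements of $\fa$.
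\item[(ii)] Every fiber of $Y\to\fa/W$ is reduced and is the closure of one orbit of regular elements. The nonregular elements have codimension at least two in $Y$.
\end{enumerate}

The inclusion $K[\fa]\subset U(\ft)$ gives the quotient map $\pi:\ft^*\to\fa$ by the finite group $X/pX$. Put $D_\alpha=\pi(h_\alpha^\perp)$. These are irreducible hypersurfaces, distinct for distinct sets $\Phi_\alpha$. If $\alpha$ is not isotropic, then $D_\alpha$ is the usual root hyperplane. Let $\fa^\circ$ be the complement of their union.

A cocharacter $\delta$ decomposes $\g$ as $\fn^-\oplus\fl\oplus\fn^+$ according to the sign of the degree. Let $Y_\delta\subset Y$ be defined by $x_\beta^p=0$ for all even roots $\beta$ of nonzero degree. It is the spectrum of the $p$-center of $U(\fl)$. Let $V_\delta\subset Y_\delta$ be the open set of points whose semisimple part is $(G_\delta)_{ev}$-conjugate to a point of $\fa$ lying on no $D_\alpha$ with $\langle\alpha,\delta\rangle\neq 0$. For regular $\delta$ we have $V_\delta=\fa^\circ$.

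A point of $V_\delta$, viewed as an element of $\fl_{\bar 0}$, acts invertibly on $\fn^\pm_{\bar 0}$. Hence the action map
\begin{equation}\label{act}
G_{ev}\times V_\delta\to Y
\end{equation}
is the Frobenius morphism on the first factor followed by a smooth map. In particular it is flat.

For regular $\gamma$, let $\rho_\gamma\in X/pX$ be the element $\rho$ attached to the roots of positive degree. A vector is \emph{$\gamma$-primitive of type $\lambda$} if it has weight $\lambda-\rho_\gamma$ and is killed by the root vectors of positive degree.

\begin{lm}\label{cross}
Let $\gamma$ and $\gamma'$ lie in adjacent chambers separated by $\alpha^\perp$, with $\langle\alpha,\gamma\rangle>0$. Let $v$ be $\gamma$-primitive of type $\lambda$ in a $U|_\fa$-module. Then $v'=\omega_{-\alpha}v$ is $\gamma'$-primitive of type $\lambda$. Moreover $\omega_\alpha v'=cv$, where $c\neq 0$ if $\pi(\lambda)\notin D_\alpha$.
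\end{lm}
\begin{proof}
The root vectors positive for both $\gamma$ and $\gamma'$ span a space stable under $\operatorname{ad}x_{-\alpha}$, so they kill $v'$. Also $x_{-\alpha}\omega_{-\alpha}=0$ in $U|_\fa$. In the three cases $\rho_\gamma-\rho_{\gamma'}$ equals $\alpha$, $-\alpha$ and $\alpha$, which is the weight of $\omega_{-\alpha}$ modulo $p$. This proves the first assertion.

In the nonisotropic cases, rescale so that $h_\alpha$ is the coroot of $\alpha$ or $2\alpha$. Put $k=(\lambda-\rho_\gamma)(h_\alpha)$. The commutation rules show that, up to a nonzero constant, $c$ equals
\[\prod_{i=0}^{p-2}(k-i),\qquad k,\qquad\prod_{i=0}^{p-1}(k-i),\]
respectively. In each case $c=0$ implies $\lambda\in h_\alpha^\perp+X/pX$.
\end{proof}

The next lemma is a version in families of the Morita equivalences of Friedlander--Parshall \cite{fp} and Wang--Zhao \cite{wz}. Let $u(\fn^\pm)$ be the restricted enveloping algebras. They have the same dimension. The quotient $M$ of $U|_{Y_\delta}$ by the left ideal generated by $\fn^+$ is the free right $U(\fl)$-module $u(\fn^-)\otimes U(\fl)$.

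\begin{lm}\label{morita}
The map $\theta:U|_{Y_\delta}\to\operatorname{End}_{U(\fl)}(M)$ is an isomorphism over $V_\delta$.
\end{lm}
\begin{proof}
This is a $(G_\delta)_{ev}$-equivariant map of bundles of the same rank. The closure of an orbit contains the semisimple parts of its points. So it suffices to prove surjectivity at a point $\chi\in\fa\cap V_\delta$. Let $B$ and $M_\chi=u(\fn^-)\otimes B$ be the fibers of $U(\fl)$ and $M$ at $\chi$.

The algebra $u(\fn^\pm)$ is local and Frobenius. Its socle is its one-dimensional component of extreme degree, spanned by an element $\omega^\pm$. The adjoint action of $\fl$ on these two lines is by opposite characters, so the even element $\omega^+\omega^-$ commutes with $\fl$. It therefore acts on $1\otimes B$ as multiplication by an even central element $b\in B$.

We claim that $b$ is invertible. Fix a regular $\gamma_0$, and put $\gamma=\gamma_0+N\delta$ and $\gamma'=\gamma_0-N\delta$ with $N$ large. A shortest chain of chambers from $\gamma$ to $\gamma'$ crosses exactly the hyperplanes $\alpha_1^\perp,\ldots,\alpha_k^\perp$, where the $\alpha_i$ are the indivisible roots of $\fn^+$, suitably ordered. By the PBW theorem we may take
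\[\omega^+=\omega_{\alpha_1}\cdots\omega_{\alpha_k},\qquad\omega^-=\omega_{-\alpha_k}\cdots\omega_{-\alpha_1}.\]
Let $E$ be a simple $B$-supermodule. Since $\chi\in\fa$, it has a nonzero highest weight vector $v$ with respect to $\gamma$. Then $1\otimes v\in M_\chi\otimes_BE$ is $\gamma$-primitive of some type $\lambda$ with $\pi(\lambda)=\chi$. Applying Lemma \ref{cross} $k$ times gives $bv\neq 0$. So $b$ annihilates no simple supermodule, which proves the claim.

The element $\omega^-$ kills every homogeneous component of $M_\chi$ except $1\otimes B$. Hence $b^{-1}\omega^+\omega^-$ acts as the projection $P$ onto $1\otimes B$. The map $u(\fn^+)\otimes B\to M_\chi$, $u\otimes c\mapsto u\omega^-\otimes c$, is injective on the $u(\fn^+)$-socle. It is therefore injective, and bijective by dimension. It follows that the $u(\fn^+)$-socle of $M_\chi$ is $1\otimes B$.

Consequently, if $u_j$ runs over a basis of $u(\fn^+)$, the right $B$-linear maps $Pu_j:M_\chi\to B$ have no common kernel. By dimension they form a system of coordinates on $M_\chi$ over $B$. Every $B$-endomorphism of $M_\chi$ is thus a sum of operators $ucPu_j$ with $u\in u(\fn^-)$ and $c\in B$, and these lie in the image of $\theta$.
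\end{proof}

Choose $d\in Z_p^G$ whose nonvanishing locus in $\fa$ is $\fa^\circ$. We regard $K[\ft^*]^W$ as a $Z_p^G$-module through $\pi$.

\begin{lm}\label{generic}
There is a $G_{ev}$-equivariant isomorphism of $Z_p$-algebras
\[Z_p\otimes_{Z_p^G}K[\ft^*]^W[d^{-1}]\to Z[d^{-1}],\qquad 1\otimes f\mapsto z_f.\]
The $z_f$ are all the invariants of $Z[d^{-1}]$. For every regular $\gamma$ and every $\lambda\in\pi^{-1}(\fa^\circ)$, the element $z_f$ acts by $f(\lambda)$ on $\gamma$-primitive vectors of type $\lambda$ in $U|_{\fa^\circ}$-modules.
\end{lm}
\begin{proof}
By Lemma \ref{morita} for a regular $\gamma$, the algebra $U|_{\fa^\circ}$ is a matrix superalgebra over $K[\pi^{-1}(\fa^\circ)]$. Its supercenter is identified with this ring through the action on $\gamma$-primitive vectors of type $\lambda$. By Lemma \ref{cross} the identification does not depend on $\gamma$. It is therefore equivariant for the normalizer $N(T)$ of $T$ in $G_{ev}$, acting on $\ft^*$ through the linear action of $W$.

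The pullback of $U$ along the flat map \eqref{act} is $K[G_{ev}]\otimes U|_{\fa^\circ}$, and supercenters commute with flat base change. Hence $Z|_{\fa^\circ}=K[\pi^{-1}(\fa^\circ)]$. The left side of the asserted isomorphism has the same restriction to $\fa^\circ$, because $W$ acts freely on $\fa^\circ$.

Since $\g_{\bar 0}$ acts trivially on both sides, both are equivariant sheaves for the Frobenius twist $G_{ev}^{(1)}$ on
\[\{d\neq 0\}=G_{ev}^{(1)}\times^{N(T)^{(1)}}\fa^\circ.\]
Restriction to $\fa^\circ$ is an equivalence between such sheaves and $N(T)^{(1)}$-equivariant sheaves on $\fa^\circ$, and it identifies invariant sections. The lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{center}.}
If $z\in U^G$, then $z=z_{\hc(z)}$ by Lemma \ref{generic}. So $\hc$ is injective, has $W$-invariant values, and does not depend on the choice of positive roots.

Fix $\alpha$. Choose $\delta$ on $\alpha^\perp$ and on no other hyperplane, so that $\fl=\operatorname{Lie}(G_\alpha)$. Choose $\gamma$ in a chamber adjacent to $\delta$, with $\langle\alpha,\gamma\rangle>0$. The commutator $h_\alpha$ has supertrace zero on the $\fl$-module $\fn^+$. Hence $\rho_\gamma(h_\alpha)$ can be computed in $\fl$. In particular, it is zero if $\alpha$ is isotropic.

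Let $\alpha$ be isotropic and $\lambda(h_\alpha)=0$. Let $v$ generate the Verma module of highest weight $\lambda-\rho_\gamma$. Then $x_{-\alpha}v$ is nonzero and $\gamma$-primitive of type $\lambda-\alpha$. Thus $\hc(U^G)\subset I$.

Conversely, let $f\in I$ and let $\alpha$ be arbitrary. We first find a $(G_\alpha)_{ev}$-invariant central element $z_\alpha\in U(\fl)$ acting by $f(\lambda)$ on highest weight vectors of weight $\lambda-\rho_\gamma$.

If $\alpha$ is not isotropic, then $f$ is a polynomial in $h_\alpha^2$ and the elements of $\operatorname{Lie}(T_\alpha)$. The latter are central in $\fl$. The Casimir element of $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ acts by $c_1\lambda(h_\alpha)^2+c_2$ with $c_1\neq 0$. So a polynomial in these elements serves as $z_\alpha$.

If $\alpha$ is isotropic, put
\[F(\mu)=f(\mu+\rho_\gamma),\qquad F'(\mu)=\frac{F(\mu+\alpha)-F(\mu)}{\mu(h_\alpha)}.\]
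Both are polynomials, since $f\in I$. Take $z_\alpha=F+x_{-\alpha}x_\alpha F'$. As $x_{\pm\alpha}^2=0$ and $h_\alpha$ is central in $\fl$, we have
\[x_\alpha z_\alpha=x_\alpha(F+h_\alpha F')=z_\alpha x_\alpha,\qquad x_{-\alpha}z_\alpha=x_{-\alpha}F=z_\alpha x_{-\alpha}.\]
So $z_\alpha$ has the required properties.

By Lemma \ref{morita}, right multiplication by $z_\alpha$ on $M$ defines an invariant central section of $U|_{V_\delta}$. On modules induced from $\fl$ it acts by $f(\lambda)$ on the generating primitive vector of type $\lambda$, so it agrees with $z_f$ on $\fa^\circ$. By invariance the two agree on the dense subset $(G_\alpha)_{ev}\fa^\circ$ of $V_\delta$. Hence the pullback of the rational section $z_f$ along the flat map \eqref{act} is regular, and $z_f$ is regular on $G_{ev}V_\delta$.

As $\alpha$ varies, these open sets cover all points of $Y$ whose semisimple part is conjugate to a point of $\fa$ lying on at most one of the hypersurfaces $D_\alpha$. Indeed, the nilpotent part centralizes the semisimple part, and so lies in the corresponding $\fl_{\bar 0}$. By (i), the remaining points have codimension at least two. Since $U$ is free over $Z_p$, we conclude that $z_f\in U$. Thus $z_f\in U^G$ and $\hc(z_f)=f$.

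It remains to describe $Z$. Let $(b_i)$ be a basis of $Z_p$ over $Z_p^G$, and let $z\in Z$. By Lemma \ref{generic} there is a unique finite expression $z=\sum_{i=1}^kb_iz_i$ with invariant $z_i\in Z[d^{-1}]$. We must show that $z_i\in U$.

Let $\chi\in Y$ be regular. The $b_i$ restrict to a basis of the coordinate ring of the fiber through $\chi$. By (ii) they are linearly independent as functions on the orbit of $\chi$. So there are $g_1,\ldots,g_k\in G_{ev}(K)$ such that $\det(g_jb_i)$ does not vanish at $\chi$. Cramer's rule, applied to the equations
\[g_jz=\sum_i(g_jb_i)z_i,\]
shows that each $z_i$ is regular at $\chi$. By (ii) again, each $z_i$ is regular on $Y$. Hence $Z=\bigoplus_ib_iU^G$.
\qed

\section{Concluding remarks}

Theorem \ref{main} also gives explicit answers when $H\neq T$. For the queer supergroup $Q(n)$ we have $H=Q(1)^n$. Up to parity there is one simple $H$-supermodule of each weight $\lambda\in\ZZ^n$. Its dimension is $m(\lambda)=2^{\lceil k/2\rceil}$, where $k$ is the number of $\lambda_i$ that are nonzero in $K$; see \cite{bk}. Ordinary characters therefore embed $\KK_+(Q(n))$ in $\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$. For $p=0$, compare the following statement with \cite{r}.

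\begin{pr}
Let $n\geq 2$. The ring $\KK_+(Q(n))$ consists of the symmetric Laurent polynomials $f$ such that the coefficient of each $x^\lambda$ is divisible by $m(\lambda)$, and $f|_{x_1=-x_2=t}$ involves only powers $t^j$ with $j\in p\ZZ$.
\end{pr}
\begin{proof}
By Theorem \ref{main} it suffices to prove the same statement, with symmetry in $x_1,x_2$ only, for $G_\alpha=Q(2)\times Q(1)^{n-2}$.

Let $\eta\in\mathfrak q(2)$ be the odd element with blocks $E_{12}+E_{21}$. It commutes with the subtorus $x_1=x_2$ and anticommutes with $s=\operatorname{diag}(1,-1,1,\ldots,1)$. Its square is the identity matrix of $\mathfrak q(2)$. Consider a weight space of this subtorus on which $x_1=x_2=t$ acts by $t^j$ with $j\notin p\ZZ$. There $\eta$ is invertible and interchanges the two eigenspaces of $s$. This shows that the last condition is necessary, and the other two clearly are.

Conversely, let $f\neq 0$ satisfy the conditions. We may assume that it is homogeneous in the pair $x_1,x_2$ and in each of the other variables. Let $x^\lambda$ be its term with $\lambda_1$ largest. Then $\lambda_1\geq\lambda_2$. If $\lambda_1=\lambda_2$, then $f$ is a multiple of $x^\lambda$, and so $\lambda_1\in p\ZZ$.

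The highest weights of simple $Q(2)$-supermodules are exactly the pairs with $\lambda_1>\lambda_2$ or $\lambda_1=\lambda_2\in p\ZZ$ \cite[Theorem 6.11]{bk}. Hence $G_\alpha$ has a simple supermodule whose character has leading term $m(\lambda)x^\lambda$. Subtract a multiple of this character and use induction on $\lambda_1-\lambda_2$.
\end{proof}

When $H\neq T$, restriction to $T$ need not be injective on $R(G)$, and our results do not determine that algebra. We close by extending the finite generation statement of \cite{gmz}.

\begin{pr}
If $p>0$ and $G$ satisfies the assumptions of Theorem \ref{explicit}, then the ring $\KK(G)$ and the $K$-algebra $R(G)$ are finitely generated.
\end{pr}
\begin{proof}
We have $d_\alpha(p\lambda)=e^{p\lambda}$, so $\ZZ[pX]^W\subset\KK(G)\subset\ZZ[\varepsilon][X]$. The first of these rings is finitely generated, and the third is a finite module over it. Hence so is the second. By Theorem \ref{chev}, the same argument applies to $K[pX]^W\subset\phi(R(G))\subset K[X]$.
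\end{proof}

\end{document}
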